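\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\TT}{\mathcal T}
\newcommand{\WW}{\mathcal W}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\psl}{\mathfrak{psl}(2|2)}
\allowdisplaybreaks
\begin{document}
\title{The Current Algebra of the Logarithmic Energy-Momentum Multiplet and its Hidden $\psl$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an associative operator product expansion (OPE) for the
energy-momentum tensor $T$, its logarithmic partner $t$ and two fermionic
partners, with two arbitrary central charges $c$ and $b$. At $c=0$ the four
fields close among themselves, and we prove that their OPE is then unique.
In particular, associativity fixes a coefficient in $t(z)t(0)$, previously
omitted or left free, to be $15/8-b/3$. We find a basis of the resulting
algebra for every $b$. We also show that this algebra is what remains of the
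principal W-algebra of $\psl$ at level $k$, with $b=3/2-6k^2$, when its
symplectic fermions are removed.
\vspace{5mm}
\end{abstract}

A two dimensional conformal field theory is organized by the OPE of its
energy-momentum tensor $T$ \cite{BPZ}. In the logarithmic theories found by
Gurarie \cite{Gur}, $T$ may itself lie in a Jordan cell, and one would like to
know which algebra then extends that of Virasoro. Gurarie and Ludwig
\cite{GL1,GL2} wrote OPEs at $c=0$ for $T$, its partner $t$ and two fermions,
and left the full algebra as an open question. Moghimi-Araghi, Rouhani and
Saadat \cite{MRS} combined four such fields in a superfield and proposed an OPE
with two central charges for general $c$. They asked for the structure of the
algebra and for its relation to supersymmetry. Kogan and Nichols
\cite{KN1,KN2} noted that conformal invariance leaves a further constant
undetermined in $t(z)t(0)$, and the four-point functions tested in \cite{Nagi}
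gave no constraint. The most complete treatment known to us is that of Bakalov
and Villarreal \cite{BV,BV2}, who gave axioms for logarithmic OPEs and presented
the Gurarie--Ludwig algebra by generators and relations. Such a presentation
does not by itself show that the relations are compatible. In this letter we
decide which relations are compatible, realize them by explicit fields, and
answer the two questions of \cite{MRS}.

We use the Grassmann notation of \cite{MRS} within the axioms of \cite{BV}. By
an algebra we mean a logarithmic vertex algebra with unit $\Omega$ and two odd
derivations $Q,\bar Q$, which anticommute and square to zero. Its braiding map,
the source of all logarithms, is $Q\otimes\bar Q-\bar Q\otimes Q$. Every even
state $w$ is the top component of a superfield
\begin{equation}\label{super}
w(\eta)=(\bar Q-\bar\eta)(Q-\eta)w
=\bar QQw-\bar\eta\,Qw-(\bar Qw)\eta+h\,w,\qquad h=\bar\eta\eta .
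\end{equation}
Odd states are first multiplied by a Grassmann constant. This superfield has
\emph{charge} $\eta$, meaning that $Q$ and $\bar Q$ act on it as $\eta$ and
$\bar\eta$. It is therefore enough to write identities for even states of
definite charge. Throughout,
\begin{equation}
s=\eta_1\cdot\eta_2=\bar\eta_1\eta_2+\bar\eta_2\eta_1,\qquad
\eta_3=\eta_1+\eta_2,\qquad h_i=\bar\eta_i\eta_i ,
\end{equation}
so that $h_3=h_1+h_2+s$. For any $\lambda$ linear in $(\eta,\bar\eta)$ we write
$\lambda_i=\lambda(\eta_i)$. Then
\begin{equation}\label{grass}
h_1\lambda_1=0,\quad s\lambda_1=-h_1\lambda_2,\quad s\lambda_2=-h_2\lambda_1,
\quad h_1s=h_2s=0,\quad s^2=-2h_1h_2 .
\end{equation}

If $a,a'$ have charges $\eta_1,\eta_2$, their product is
$a(z)a'=z^s\sum_n z^{-n-1}a_{(n)}a'$, and each $a_{(n)}a'$ has charge $\eta_3$.
Differentiation gives $(\partial a)_{(n)}a'=(s-n)a_{(n-1)}a'$. Associativity is
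expressed by the Borcherds identity of \cite{BV}. For $v$ of charge $\nu$, with
$\nu_i=\eta_i\cdot\nu$, and all integers $m,n,l$, it reads
\begin{multline}\label{bor}
\sum_{j\ge0}(-1)^j\binom{n-s}{j}
\Big[a_{(m+n-j)}a'_{(l+j)}-(-1)^n a'_{(n+l-j)}a_{(m+j)}\Big]v\\
=\sum_{j\ge0}\binom{m-\nu_1}{j}\big(a_{(n+j)}a'\big)_{(m+l-j)}v .
\end{multline}
The case $v=\Omega$, $m=-1$, $l=0$ is skew-symmetry,
\begin{equation}\label{skew}
a(z)a'=e^{z\partial}a'(-z)a\qquad(\log z\ \text{unchanged}).
\end{equation}
For fields of weight two we put $a_n=a_{(n+1)}$. The sign $\sim$ omits terms
without a pole, whether or not they contain logarithms. Fields with no argument
are at $z=0$.

The simplest multiplet is that of the unit. It is realized by the symplectic
fermions $\xi,\bar\xi$ \cite{Kausch}, which form an algebra $\FF$ in the above
sense \cite{BV}. Put $\varphi=\bar\eta\xi+\bar\xi\eta$. The contraction of
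$\varphi_1(z)$ with $\varphi_2(w)$ is $s\log(z-w)$, and $Q,\bar Q$ are the zero
modes of $\partial\xi,\partial\bar\xi$. With Wick ordering understood in
products at one point,
\begin{equation}\label{unit}
\Phi(\eta)=e^{\varphi}=\Omega+\bar\eta\xi+\bar\xi\eta+h\,\omega .
\end{equation}

The energy-momentum multiplet is the superfield (\ref{super}) of $t$,
\begin{equation}
\TT(\eta)=T+\bar\eta\zeta+\bar\zeta\eta+h\,t .
\end{equation}
The proposal of \cite{MRS} is that $z^{-s}\TT(z,\eta_1)\TT(0,\eta_2)$ has the
singular part
\begin{equation}\label{old}
\frac{c(\eta)\Phi(\eta)}{2z^4}+\frac{d(\eta)\partial\Phi(\eta)}{z^3}
+\frac{(2+h)\TT(\eta)}{z^2}+\frac{\partial\TT(\eta)}{z}
\end{equation}
evaluated at $\eta=\eta_3$, where $c(\eta)=c_1+c_2h$. This cannot hold for any
choice of the constants. It gives the same singular part to $T(z)\TT(0)$ and to
$\TT(z)T(0)$. The third and first order poles of (\ref{skew}) then require
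$d(\eta)\partial\Phi=\frac14c_1\partial\Phi$ and
$h\,\partial T=\frac1{24}c_1\partial^3\Phi$. Since $\partial^3\xi\ne0$, we get
$c_1=0$, hence $\partial T=0$ and $T=\frac14L_1\partial T=0$.

The structure constants must therefore depend on both $\eta_1$ and $\eta_2$.
Our replacement for (\ref{old}) is
\begin{equation}\label{main}
\TT(z,\eta_1)\TT(0,\eta_2)\sim
\frac{c}{2z^4}\,\Phi(z,\eta_1)\Phi(0,\eta_2)
+z^s\Big\{\frac{C\,\Omega}{z^4}+\frac{e\,\TT(\eta_3)}{z^2}
+\frac{f\,\partial\TT(\eta_3)}{z}\Big\},
\end{equation}
where
\begin{equation}\label{const}
\begin{gathered}
C=b\big[h_3+(\tfrac12-x)h_1h_2\big],\qquad
e=2+h_1+h_2+xs+y\,h_1h_2,\\
f=\tfrac12(e+h_1-h_2),\qquad y=2-\frac{x^2}{2}-\frac b3 .
\end{gathered}
\end{equation}
The number $x$ is only a convention. The shifts $t\to t+\gamma T$ and
$\omega\to\omega+\gamma\Omega$ multiply $\TT$ and $\Phi$ by $1+\gamma h$. They
multiply $e,f$ by $\exp(-\gamma s)$ and add $2\gamma b\,h_1h_2$ to $C$, which
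amounts to $x\to x-2\gamma$. We shall prove four statements.

\begin{itemize}
\item[(A)] \emph{Suppose that $T\neq0$, that
\begin{equation}\label{Tt}
T(z)\TT(0,\eta)\sim\frac{b\,h\,\Omega}{z^4}+\frac{(2+h)\TT}{z^2}
+\frac{\partial\TT}{z},
\end{equation}
and that all poles in $\TT(z,\eta_1)\TT(0,\eta_2)$ are linear combinations of
$\Omega$, the four fields and their derivatives. Then the OPE is (\ref{main})
with $c=0$, for some $x$.}
\item[(B)] \emph{For all complex $c$ and $b$ there is an algebra in which
(\ref{main}) holds with $T\ne0$.}
\item[(C)] \emph{For every $b$ there is an algebra $V_b$, generated by a
multiplet obeying (\ref{main}) with $c=0$, in which the ordered monomials in the
modes $T_n,\zeta_n,\bar\zeta_n,t_n$, $n\le-2$, applied to $\Omega$, form a
basis. Every algebra generated by such a multiplet is a quotient of $V_b$.}
\item[(D)] \emph{If $b=\frac32-6k^2$ with $k\ne0$, the principal W-algebra of
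$\psl$ at level $k$ is the subalgebra of $V_b\otimes\FF$ in which the charges of
the two factors cancel.}
\end{itemize}

Before the proofs, let us compare with earlier work. At $c=0$ and $x=\frac12$,
the convention of \cite{GL1}, equation (\ref{main}) contains (\ref{Tt}),
$\zeta(z)\zeta(0)\sim0$, and
\begin{align}
\zeta(z)\bar\zeta(0)&\sim\frac b{z^4}+\frac{2t+(\frac12+2\log z)T}{z^2}
+\frac{\partial t+(\frac14+\log z)\partial T}{z},\\
t(z)\zeta(0)&\sim\frac{(\frac12-2\log z)\zeta}{z^2}
+\frac{(\frac34-\log z)\partial\zeta}{z},\\
t(z)t(0)&\sim-\frac{2b\log z}{z^4}
+\Big(\frac1{z^2}+\frac{\partial}{2z}\Big)\Big[(1-4\log z)\,t\nonumber\\
&\hspace{32mm}+\Big(\frac{15}8-\frac b3-\log z-2\log^2z\Big)T\Big].\label{tt}
\end{align}
Here $\partial$ acts on the fields only. For $c\ne0$ one adds $c/2z^4$ times the
product of the corresponding components of $\Phi$.

Up to the normalization of the fermions, these agree with \cite{GL1} except for
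the term $\frac{15}8-\frac b3$. That term is absent in \cite{GL1}. The
possibility of such a term is mentioned in \cite{GL2}, and its coefficient is
the free parameter called $2a/b$ in \cite{KN1,KN2}. By (A), any other value
forces $T=0$, and then $b\Omega=L_2t=0$. Thus the OPEs of \cite{GL1}, if read as
complete, define the zero algebra for every nonzero $b\neq45/8$. The same holds
for any presentation by generators and relations that omits this term.

\medskip
We first prove (A). Since $T=\bar QQt\ne0$, the four fields are independent and
span a free module over the Grassmann algebra of $Q,\bar Q$. So do their first
derivatives, because $L_1\partial\TT=2(2+h)\TT$. Taking $a=T$ and $n=0$ in
(\ref{bor}) gives, on a state of charge $\nu$,
\begin{equation}\label{LT}
[L_m,\TT_n(\eta)]=\big(m-n+(m+1)h+\eta\cdot\nu\big)\TT_{m+n}(\eta)
+\binom{m+1}{3}b\,h\,\delta_{m+n,0}.
\end{equation}
Hence $\TT_n(\eta_1)\TT(\eta_2)$ has weight $2-n$. It also has charge $\eta_3$.
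In the free module the states of this charge are the multiples of $\TT(\eta_3)$.
A multiple of $\Omega$ has this charge only if its coefficient is divisible by
$h_3$. So the OPE has the form (\ref{main}) with $c=0$ and unknown even
functions $C,e,f$, and (\ref{Tt}) gives $C=bh_3+g\,h_1h_2$ for some number $g$.

By (\ref{skew}), $e$ is symmetric in $\eta_1,\eta_2$. The only symmetric
bilinear in these odd variables is $s$, and $e(0,\eta)=2+h$. Thus $e$ has the
form (\ref{const}) with unknown $x$ and $y$. Applying $L_1$ to
$\TT_{-1}(\eta_1)\TT(\eta_2)$ and $L_2$ to $\TT_0(\eta_1)\TT(\eta_2)$, we find
from (\ref{LT})
\begin{equation}
(2+2h_1+s)\,e=2(2+h_3)f,\qquad (2+3h_1+s)\,C=b\,h_3\,e .
\end{equation}
With (\ref{grass}) these give $f=\frac12(e+h_1-h_2)$ and $g=b(\frac12-x)$.

To fix $y$, use (\ref{bor}) with $a=\TT(\eta_1)$, $a'=\TT(\eta_2)$,
$v=\TT(\nu)$, $n=0$ and $m=l=1$. Only $j=0,2$ contribute on the left, and only
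$j=0,1,3$ on the right. The coefficient of $T$ is
\begin{multline}\label{jac}
e(\eta_1,\eta_2+\nu)e(\eta_2,\nu)-e(\eta_2,\eta_1+\nu)e(\eta_1,\nu)
+\frac{s(s+1)}2\big[C(\eta_2,\nu)-C(\eta_1,\nu)\big]\\
=\binom{1-\nu_1}{3}C+\big[(1-\nu_1)e-(2-\nu_1-\nu_2)f\big]\,e(\eta_3,\nu),
\end{multline}
where functions without arguments are taken at $(\eta_1,\eta_2)$. Keep the terms
quadratic in $\eta_1$ and linear in each of $\eta_2$ and $\nu$. They are all
multiples of $h_1\nu_2=-s\nu_1$. Dropping higher powers of $\eta_2$ and $\nu$,
the last bracket is $\nu_2-\nu_1-h_1+(1+\frac x2)h_1\nu_2$, and
$e(\eta_3,\nu)=2+h_1+s+x(\nu_1+\nu_2)$. The five terms of (\ref{jac}) give, in
order,
\begin{equation}
(2y+x)-(x-x^2)+\frac b2=-\frac b6+4 .
\end{equation}
This is the value of $y$ in (\ref{const}), and (A) is proved.

\medskip
We turn to (B). Choose a number $p$ with $b=6p(1-p)$, and put
\begin{equation}
r=1-p,\qquad \kappa=2p-1 .
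\end{equation}
Let $\BB$ be the ordinary vertex algebra freely generated by a Virasoro field
$T_B$ of central charge $c+2$ and a current $J$, with
\begin{equation}
J(z)J(0)\sim\frac\kappa{z^2},\qquad
T_B(z)J(0)\sim-\frac{2p+1}{z^3}+\frac J{z^2}+\frac{J'}z .
\end{equation}
From here on a prime on a field denotes $\partial$. This is the vacuum module of
the twisted Heisenberg--Virasoro Lie algebra \cite{ADKP}, which exists for all
values of its three central elements. We work in $\FF\otimes\BB$. Let
$u=\varphi'$ and $T_F=\bar\xi'\xi'$, so that $u_1u_2=-sT_F$ and $uT_F=0$. The
tensor $T=T_F+T_B$ has central charge $c$. Define
\begin{equation}\label{ff}
\begin{gathered}
\TT(\eta)=(T+G+hU)\,e^{\varphi},\\
G=p\,u'+Ju,\qquad U=K+rT_F,\qquad K=\tfrac12(J^2+\kappa J') .
\end{gathered}
\end{equation}
Equivalently, $\TT=(L_{-2}-rL_{-1}^2+J_{-1}L_{-1})\Phi+h(K-rT_F)$. The first
term is the multiplet of \cite{MRS}, and terms of the second kind were added in
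\cite{KN1}. Splittings of $c=0$ as $-2+2$ appear in \cite{KN0}. The new
ingredient is the current $J$, with its level and anomaly tied to $p$. Note that
\begin{equation}
\partial\TT=(T'+M+hN)e^\varphi,\qquad M=G'+Tu,\qquad N=U'-pT_F'-2JT_F .
\end{equation}

We claim that (\ref{ff}) obeys (\ref{main}) with $x=-2p$, for which $y=2r$.
Performing all contractions that involve an exponential gives
\begin{equation}
\TT(z,\eta_1)\TT(0,\eta_2)=z^s\,X e^{\delta}e^{\varphi_3},\qquad
\delta=\varphi_1(z)-\varphi_1(0),
\end{equation}
where no further contractions with $e^\delta e^{\varphi_3}$ are made. Here
$X=A(z)B(0)$ is the ordinary operator product of
\begin{align*}
A&=T+G_1+\frac{u_2}z+s\Big(\frac Jz-\frac p{z^2}\Big)+\frac{h_2}{z^2}
+h_1\Big(U+\frac{ru_2}z+\frac{rh_2}{z^2}\Big),\\
B&=T+G_2-\frac{u_1}z-s\Big(\frac Jz+\frac p{z^2}\Big)+\frac{h_1}{z^2}
+h_2\Big(U-\frac{ru_1}z+\frac{rh_1}{z^2}\Big),
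\end{align*}
with the fields of $A$ at $z$ and those of $B$ at $0$. The term $c/2z^4$ of
$T(z)T(0)$ produces the first term of (\ref{main}), and we omit it from $X$.
Since $Ce^{\varphi_3}=C$, it remains to show that $Y=Xe^\delta$ satisfies
\begin{equation}\label{target}
Y\sim\frac C{z^4}+\frac{e\,(T+G_3+h_3U)}{z^2}+\frac{f\,(T'+M_3+h_3N)}{z},
\end{equation}
where $C=b[h_3+(2p+\frac12)h_1h_2]$, $e=2+h_1+h_2-2ps+2rh_1h_2$ and
$f=1+h_1-ps+rh_1h_2$.

The single contractions of $T(z)u(0)$ and $u(z)T(0)$ are $u(z)/z^2$ and
$u(0)/z^2$. Wick's theorem also gives
\begin{align*}
T(z)G(0)&\sim-\frac u{z^3}+\frac{2G}{z^2}+\frac{G'}z,\\
T(z)U(0)&\sim\frac{b-4p}{z^4}-\frac{2J}{z^3}+\frac{2U}{z^2}+\frac{U'}z,\\
J(z)T(0)-T(z)J(0)&=\frac{4p+2}{z^3}-\frac{J'}z-\frac{J''}2+O(z),\\
u(z)G(0)&=h\Big(\frac{4p}{z^3}+\frac{2J(0)}{z^2}+N-U'\Big)+O(z),\\
G(z)u(0)&=h\Big(-\frac{4p}{z^3}+\frac{2J(z)}{z^2}+N-U'\Big)+O(z),\\
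G_1(z)G_2(0)&\sim\frac{s(\kappa-6p^2)}{z^4}
+\frac{\kappa u_1u_2+s(J^2+2pJ')}{z^2}+\frac{\kappa u_1'u_2+s(JJ'+pJ'')}{z},\\
G(z)U(0)&\sim u(z)\Big(\frac{\kappa^2}{z^3}+\frac{\kappa J(0)}{z^2}\Big)
+r\Big(\frac{J(z)}{z^2}-\frac{2p}{z^3}\Big)u(0),\\
U(z)U(0)&\sim\frac{\frac12\kappa^2(1-3\kappa)-r^2}{z^4}
+\Big(\frac2{z^2}+\frac\partial z\Big)(\kappa K+r^2T_F).
\end{align*}

Let $X_{ij}$ and $Y_{ij}$ be the parts of degree $i$ in $\eta_1$ and $j$ in
$\eta_2$. Both sides of (\ref{main}) obey (\ref{skew}), so it suffices to treat
$i\le j$, proceeding by increasing degree. For $i=0$ we have $Y=X$. The part
$X_{00}$ is the Virasoro OPE, and
\begin{align*}
X_{01}&=T(z)G_2(0)+\frac{u_2(z)T(0)}z\sim\frac{2G_2}{z^2}+\frac{M_2}z,\\
X_{02}&=h_2\Big[T(z)U(0)+\frac{T(0)}{z^2}\Big]+\frac{u_2(z)G_2(0)}z
\sim h_2\Big[\frac b{z^4}+\frac{2U+T}{z^2}+\frac Nz\Big].
\end{align*}
For the other parts, using (\ref{grass}),
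\begin{align*}
X_{11}&=G_1(z)G_2(0)-\frac{u_2(z)u_1(0)}{z^2}
+s\,\frac{J(z)T(0)-T(z)J(0)}z-ps\,\frac{T(z)+T(0)}{z^2}\\
&\sim\frac{bs}{z^4}+\frac{s(2U-2pT)}{z^2}+\frac{s(N-pT')-2u_1G_2}{z},\\[2mm]
X_{12}&=h_2\Big[G_1(z)U(0)-\frac{rT(z)u_1(0)}z
+u_1(z)\Big(\frac{J(0)}{z^2}+\frac p{z^3}\Big)\\
&\hspace{40mm}-\Big(\frac{J(z)}z-\frac p{z^2}\Big)G_1(0)-\frac{u_1(0)}{z^3}\Big]\\
&\sim h_2\Big[-\frac{bu_1}{z^3}+\frac{(2p+1)G_1-\frac b2u_1'}{z^2}
+\frac{pM_1-(2U+T)u_1-\frac b6u_1''}{z}\Big],\\[2mm]
X_{22}&=h_1h_2\Big[U(z)U(0)+\frac1{z^4}+r\,\frac{T(z)+T(0)}{z^2}
+2\Big(\frac{J(z)}z-\frac p{z^2}\Big)\Big(\frac{J(0)}z+\frac p{z^2}\Big)\Big]\\
&\qquad+\frac rz\big[h_1u_2(z)G_2(0)-h_2G_1(z)u_1(0)\big]\\
&\sim h_1h_2\Big[\frac{b(2p+\frac12)}{z^4}
+\Big(\frac1{z^2}+\frac\partial{2z}\Big)\big(2rT+(4p+2)U-bT_F\big)\Big].
\end{align*}
Now $\delta=zu_1+\frac12z^2u_1'+\frac16z^3u_1''+\cdots$, so
$\delta^2=-h_1(2z^2T_F+z^3T_F'+\cdots)$ and $\delta^3=0$. Therefore
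\begin{align*}
Y_{11}&=X_{11}+\delta X_{01}
\sim s\Big[\frac b{z^4}+\frac{2U-2pT}{z^2}+\frac{N-pT'}z\Big],\\
Y_{12}&=X_{12}+\delta X_{02}
\sim h_2\Big[\frac{(2p+1)G_1}{z^2}+\frac{pM_1}z\Big],\\
Y_{22}&=X_{22}+\delta Y_{12}-\tfrac12\delta^2X_{02}\\
&\sim h_1h_2\Big[\frac{b(2p+\frac12)}{z^4}+\frac{2rT+(4p+2)U}{z^2}
+\frac{rT'+(2p+1)N}z\Big].
\end{align*}
These are the components of (\ref{target}), which proves (B). This calculation
did not use (\ref{jac}), so it also confirms the value of $y$ independently.

\medskip
Next we prove (C). Consider any algebra containing a multiplet that obeys
(\ref{main}) with $c=0$. Call a product of modes of the four fields, applied to
$\Omega$, a \emph{word}. Call it \emph{ordered} if all mode numbers are at most
$-2$, the modes stand in a fixed order, and no odd mode is repeated.

The span of the words is stable under $Q,\bar Q$ and $\partial$, and it is a
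subalgebra. Indeed, let $a$ be one of the four fields and $w$ a word. Equation
(\ref{bor}) with $m=0$ expresses the modes of $a_{(n)}w$ through those of $a$,
of $w$, and of $a_{(n+j)}w$ with $j>0$, together with their images under
$Q,\bar Q$. Induction on the length of $w$, and descending induction on $n$,
reduces every product to modes of the four fields.

Give $T,\zeta,\bar\zeta,t$ the ranks $0,1,1,2$, and compare words first by length
and then by total rank. In (\ref{bor}) with $n=0$, the term $j=0$ on the left is
the supercommutator of two modes. The terms with $j>0$ carry a factor $s$, so in
components they have the same length and smaller rank. The right side has at
most one mode, applied to $v$ or its images under $Q,\bar Q$, so it is shorter.
Thus modes supercommute modulo smaller words. Since $a_n\Omega=0$ for $n\ge-1$,
induction shows that the ordered words span the subalgebra. In particular it has
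no states of negative weight. Every sum over $j$ therefore stops at a point fixed
by the weights alone, and the coefficients produced by this rewriting depend only
on $b$ and $x$.

Let $V_b$ be this subalgebra for the fields (\ref{ff}) at $c=0$. To see that its
ordered words are independent, give $\xi,\bar\xi$ degree $1$, $J$ degree $4$ and
$T_B$ degree $5$, with derivatives carrying no degree. Every contraction lowers
the degree. To leading degree, $a_{-n-2}$ with $n\ge0$ thus acts as
multiplication by $\partial^na/n!$ in the free supercommutative algebra on
$\xi,\bar\xi,J,T_B$ and their derivatives. The leading parts of
$T,\zeta,\bar\zeta,t$ are
\begin{equation}
T_B,\qquad \xi T_B,\qquad \bar\xi T_B,\qquad \tfrac12J^2 .
\end{equation}
The elements $\partial^nT_B$ and $\partial^n(J^2)$ are algebraically independent,
because $\partial^n(J^2)$ contains $\partial^nJ$ and no higher derivative. Over
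the rational functions of the even variables, the $\partial^n(\xi T_B)$ are
related to the $\partial^n\xi$ by an invertible triangular matrix, and likewise
for $\bar\xi$. Hence the ordered words have independent leading parts, and they
form a basis of $V_b$.

Given any other such multiplet, shift $t$ so that $x$ agrees, and send each
ordered word of $V_b$ to the same word there. The rewriting rules are the same
on both sides, so this map commutes with the modes and with $Q,\bar Q$. It
therefore respects all products, which proves (C). In particular $V_b$ does not
depend on the choice of the root $p$. Its character is
\begin{equation}\label{char}
\sum_n \dim (V_b)_n\,q^n=\prod_{n\ge2}\Big(\frac{1+q^n}{1-q^n}\Big)^2 .
\end{equation}

Only $\Omega$ survives at weight zero in $V_b$, although $L_0t=2t+T$. It was
argued in \cite{MRS} that a partner of $T$ always brings a partner of the unit.
This is true for $c\ne0$, since $\bar QQ\,L_2t=\frac c2\Omega$. The algebra $V_b$
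shows by example that it fails at $c=0$, as expected in \cite{GL1,KN1}.

\medskip
Finally we prove (D). The idea is to cancel the logarithms against those of free
fields, in the way that parafermions and a free boson combine into a current
algebra \cite{LW,ZF}. Take a second copy of $\FF$, marked by tildes and
normalized so that its contraction is $-s\log(z-w)$. Let
$\tilde Q,\tilde{\bar Q}$ be the zero modes of $\tilde\xi',\tilde{\bar\xi}{}'$.
They act on $\tilde\Phi(\eta)$ as $-\eta,-\bar\eta$. Define
\begin{equation}
W_b=\ker(Q+\tilde Q)\cap\ker(\bar Q+\tilde{\bar Q})\subset V_b\otimes\tilde\FF .
\end{equation}
The braidings of the two factors cancel on $W_b$, so it is an ordinary vertex
superalgebra. It contains the components of
\begin{equation}
\tilde u=\tilde\varphi'=\tfrac12\bar\eta\chi-\bar\chi\eta,\qquad
\WW(\eta)=\TT(\eta)\tilde\Phi(\eta)=S+\Psi+hZ,\qquad
\Psi=\bar\eta\psi-2\bar\psi\eta .
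\end{equation}

These components generate $W_b$. The zero modes act as derivatives with respect
to the undifferentiated $\tilde\xi,\tilde{\bar\xi}$. Setting those two variables
to zero therefore identifies $W_b$ with $V_b\otimes\Lambda$, where $\Lambda$ is
the exterior algebra on $\chi,\bar\chi$ and their derivatives. The nonzero modes
of $\chi,\bar\chi$ act irreducibly on $\Lambda$, so the generated subalgebra has
the form $V'\otimes\Lambda$. Moreover $\WW_n$ sends $v\otimes1$ to
$\TT_nv\otimes1$ plus terms containing $\chi$ or $\bar\chi$. Hence $V'$ contains
all words, and $V'=V_b$.

We now compute the OPEs, choosing $x=1$. The second copy has energy-momentum
tensor $\tilde T=-\frac12\chi\bar\chi$, with $\tilde u^2=2h\tilde T$ and
$\tilde u\tilde T=0$. We have $\tilde u_1(z)\tilde u_2(0)\sim-s/z^2$ and
\begin{equation}\label{uW}
\tilde u_1(z)\WW(0,\eta_2)\sim-\frac{s\,\WW(\eta_2)}z,\qquad
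\tilde T(z)\WW(0,\eta)\sim-\frac{h\WW}{z^2}+\frac{\tilde u\WW}z .
\end{equation}
Multiplying (\ref{main}) by the product of the two exponentials gives
\begin{equation}
\WW(z,\eta_1)\WW(0,\eta_2)\sim\frac{C}{z^4}\exp\!\int_0^z\!\tilde u_1
+\frac{e\,\WW(\eta_3)}{z^2}
+\frac{(f\partial+e\tilde u_1-f\tilde u_3)\WW(\eta_3)}{z}.
\end{equation}
Its parts of degree $(1,1)$, $(2,1)$ and $(2,2)$ are
\begin{align*}
\Psi_1(z)\Psi_2(0)&\sim\frac{bs}{z^4}+\frac{s(2Z+S)}{z^2}
+\frac{s(Z'+\frac12S')+\tilde u_1\Psi_2-\tilde u_2\Psi_1}{z},\\
Z(z)\Psi(0)&\sim-b\Big(\frac{\tilde u}{z^3}+\frac{\tilde u'}{2z^2}
+\frac{\tilde u''}{6z}\Big)+\frac{\frac12\Psi'-\tilde u(2Z+\frac32S)}{z},\\
Z(z)Z(0)&\sim-\frac b{2z^4}+\Big(\frac1{z^2}+\frac\partial{2z}\Big)
\Big[\Big(\frac32-\frac b3\Big)S+b\tilde T\Big].
\end{align*}

Put $L=S+\tilde T$ and $H=\frac12(Z+b\tilde T)$. The field $L$ is the total
energy-momentum tensor, with central charge $-2$. The fields $\chi,\bar\chi$ are
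primary of weight one. The fields $H,\psi,\bar\psi$ are primary of weight two,
since $L_0\WW=2\WW$, $L_1\WW=0$, $L_2\WW=bh\Omega$ and $L_2\tilde T=-\Omega$.
Write $b=\frac32-6k^2$ and
$R=z^{-4}+(z^{-2}+\frac12z^{-1}\partial)\chi\bar\chi$. Combining the last three
OPEs with (\ref{uW}), we obtain
\begin{gather*}
\chi(z)\bar\chi(0)\sim\frac2{z^2},\qquad
\chi(z)\bar\psi(0)\sim\frac Sz,\qquad
\bar\chi(z)\psi(0)\sim-\frac Sz,\\
\psi(z)\bar\psi(0)\sim-\frac b2R-\frac{2H+\frac12S}{z^2}
-\frac{H'+\frac14S'-\frac12\chi\bar\psi-\frac12\bar\chi\psi}{z},\\
H(z)H(0)\sim-\frac{b(2b+1)}8R
+\frac{7k^2-1}2\Big(\frac S{z^2}+\frac{S'}{2z}\Big).
\end{gather*}
We also obtain the following, together with their copies with
$\bar\chi,\bar\psi$ in place of $\chi,\psi$:
\begin{gather*}
\chi(z)\chi(0)\sim\chi(z)\psi(0)\sim0,\qquad
\chi(z)H(0)\sim\frac{b\chi}{2z^2}+\frac\psi z,\qquad
\psi(z)\psi(0)\sim\frac{\chi\psi}z,\\
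H(z)\psi(0)\sim-\frac b4\Big(\frac\chi{z^3}+\frac{\chi'}{2z^2}
+\frac{\chi''}{6z}\Big)+\frac{\frac14\psi'-\chi(H+\frac32k^2S)}{z}.
\end{gather*}

Fehily, Raymond and Ridout \cite[Theorem 2.1]{FRR} showed that for $k\ne0$ the
principal W-algebra of $\psl$ is strongly and freely generated by
$L,H,\chi,\bar\chi,\psi,\bar\psi$, with exactly these weights and OPEs. It
therefore maps onto $W_b$. By (\ref{char}), both algebras have the character
$\prod_{n\ge1}(1+q^n)^2\prod_{n\ge2}(1+q^n)^2(1-q^n)^{-2}$. The map is thus an
isomorphism, and (D) is proved.

The authors of \cite{FRR} observed that $S$ has central charge zero and commutes
with $\chi,\bar\chi$, and they asked for the commutant of these fermions. A state
of $W_b$ killed by all nonnegative modes of $\chi,\bar\chi$ contains no field of
the second copy. The commutant is therefore $\ker Q\cap\ker\bar Q\subset V_b$.

\medskip
In conclusion, the superfield idea of \cite{MRS} does lead to an associative OPE
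with two central charges, once the structure constants depend on both Grassmann
arguments. At $c=0$ the multiplet closes on itself and has the single parameter
$b$. The supersymmetry behind it is the affine superalgebra of $\psl$, reached by
Hamiltonian reduction and removal of the symplectic fermions. The values $b=5/6$
and $b=-5/8$ singled out in \cite{GL1} correspond to $k^2=1/9$ and $k^2=17/48$.
We do not claim that polymers or percolation contain a closed multiplet, and
further fields in the singular terms could change the constant in (\ref{tt}).
For $c\neq0$ we have proved existence but not uniqueness, and we have not
determined the null vectors of $V_b$.

\begin{thebibliography}{99}
\bibitem{BPZ} A. A. Belavin, A. M. Polyakov and A. B. Zamolodchikov, Nucl. Phys.
B241 (1984) 333.
\bibitem{Gur} V. Gurarie, Nucl. Phys. B410 (1993) 535, hep-th/9303160.
\bibitem{GL1} V. Gurarie and A. W. W. Ludwig, \emph{Conformal algebras of 2D
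disordered systems}, cond-mat/9911392.
\bibitem{GL2} V. Gurarie and A. W. W. Ludwig, \emph{Conformal field theory at
central charge $c=0$ and two-dimensional critical systems with quenched
disorder}, hep-th/0409105.
\bibitem{MRS} S. Moghimi-Araghi, S. Rouhani and M. Saadat, \emph{Current algebra
associated with logarithmic conformal field theories}, Lett. Math. Phys. 55
(2001) 71, hep-th/0012149.
\bibitem{KN1} I. I. Kogan and A. Nichols, \emph{Stress energy tensor in LCFT and
the logarithmic Sugawara construction}, JHEP 0201 (2002) 029, hep-th/0112008.
\bibitem{KN2} I. I. Kogan and A. Nichols, \emph{Stress energy tensor in $c=0$
logarithmic conformal field theory}, hep-th/0203207.
\bibitem{Nagi} J. Nagi, \emph{Operator algebra in logarithmic conformal field
theory}, hep-th/0507242.
\bibitem{BV} B. Bakalov and J. J. Villarreal, \emph{Logarithmic vertex
algebras}, arXiv:2107.10206.
\bibitem{BV2} B. Bakalov and J. J. Villarreal, \emph{Logarithmic vertex algebras
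and non-local Poisson vertex algebras}, arXiv:2210.15568.
\bibitem{Kausch} H. G. Kausch, \emph{Symplectic fermions}, Nucl. Phys. B583
(2000) 513, hep-th/0003029.
\bibitem{ADKP} E. Arbarello, C. De Concini, V. G. Kac and C. Procesi, Commun.
Math. Phys. 117 (1988) 1.
\bibitem{KN0} I. I. Kogan and A. Nichols, \emph{$SU(2)_0$ and $OSp(2|2)_{-2}$
WZNW models: two current algebras, one logarithmic CFT}, hep-th/0107160.
\bibitem{LW} J. Lepowsky and R. L. Wilson, Invent. Math. 77 (1984) 199.
\bibitem{ZF} A. B. Zamolodchikov and V. A. Fateev, Sov. Phys. JETP 62 (1985) 215.
\bibitem{FRR} Z. Fehily, C. Raymond and D. Ridout, \emph{The principal W-algebra
of $\mathfrak{psl}_{2|2}$}, SIGMA 22 (2026) 030, arXiv:2509.04795.
\end{thebibliography}
\end{document}
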